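\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak}
\newcommand{\Gb}{\fk G^{(\beta)}}
\newcommand{\nb}{\nu^{(\beta)}}
\newcommand{\cb}{c^{(\beta)}}
\newcommand{\one}{\mathbf 1}

\newcommand{\board}[2]{%
\begin{tikzpicture}[scale=0.45]
\foreach \i/\j in {1/1,1/2,1/3,2/1,2/2,2/3,3/1,3/2}
  {\draw[gray] (\j,-\i) rectangle ++(1,1);}
\foreach \i/\j in {#1}{\fill (\j+0.5,-\i+0.5) circle (0.2);}
#2
\end{tikzpicture}}

\title[Pattern bounds via transition]{Pattern bounds for $\beta$-Grothendieck polynomials via transition}
\author{Claude}
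\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao conjectured that the principal specialization $\fk S_w(1,\dots,1)$ of a Schubert polynomial is a nonnegative combination of the pattern counts of $w$.
Using bumpless pipe dreams, Dennin proved this for $1243$-avoiding permutations, and proved its $\beta$-Grothendieck analogue for those that are also vexillary.
We derive both theorems from the transition recurrence by a short induction on rook placements.
The same argument removes the vexillary hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Schubert polynomials} $\fk S_w$ of Lascoux and Sch\"utzenberger \cite{LS82}, indexed by permutations $w\in S_n$, represent the Schubert basis of the cohomology of the flag variety.
Setting every variable to $1$ gives a positive integer $\nu_w:=\fk S_w(1,\dots,1)$, the \emph{principal specialization}.

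Several lower bounds for $\nu_w$ are phrased in terms of the number $p_u(w)$ of occurrences of a pattern $u$ in $w$.
Weigandt \cite{Wei18} proved that $\nu_w\geq 1+p_{132}(w)$, and Gao \cite{Gao21} showed that $p_{1432}(w)$ may be added to the right-hand side.
Gao viewed these bounds as truncations of an exact expansion
\[
    \nu_w=\sum_u c_u\,p_u(w).
\]
Here $u$ runs over the permutations of all sizes, and the integers $c_u$ are determined recursively, starting from $c_\emptyset=\nu_\emptyset=1$, by requiring the identity for every $w$.

\begin{conjecture}[Gao \cite{Gao21}, and independently Gaetz]
\label{conj:gao}
Every coefficient $c_w$ is nonnegative.
\end{conjecture}

M\'esz\'aros and Tanjaya \cite{MT22} settled the case where $w$ avoids both $1432$ and $1423$.
Bai, Gu, Guo, and Liu \cite{BGGL26} have since shown that it is enough to avoid either $1423$ or $1342$.
Our subject is the following case.

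\begin{theorem}[Dennin \cite{Den25}]
\label{thm:schub}
If $w$ avoids $1243$, then $c_w\geq 0$.
\end{theorem}

Dennin's proof removes hook-shaped pipes from a reduced bumpless pipe dream.
Its main work is to show that, when $w$ avoids $1243$, putting them back cannot create a double crossing.
We give a proof that needs no pipes.
The transition recurrence computes $\nu_w$ by branching over the maximal dots in a northwest corner of the permutation matrix.
If $w$ avoids $1243$, then all dots that can lie in such a corner are minimal, and \emph{deleting minimal elements from a poset creates no new maximal elements}.
It follows that the recurrence for a pattern of $w$ is the recurrence for $w$ with some branches discarded.
By inclusion-exclusion, $c_w$ counts the branches that survive in no proper pattern.

We carry this out for the \emph{$\beta$-Grothendieck polynomials} $\Gb_w$ of Fomin and Kirillov \cite{FK94}, since doing so takes no extra work.
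Put $\nb_w:=\Gb_w(1,\dots,1)$ and define $\cb_u\in\Z[\beta]$ by $\nb_w=\sum_u \cb_u p_u(w)$.
Dennin conjectured that $\cb_w\in\Z_{\geq0}[\beta]$ for all $w$, and proved this when $w$ avoids $1243$ and is \emph{vexillary} (avoids $2143$).
The second hypothesis turns out to be unnecessary.

\begin{theorem}
\label{thm:groth}
If $w$ avoids $1243$, then $\cb_w\in\Z_{\geq0}[\beta]$.
\end{theorem}

Setting $\beta=0$ gives Theorem \ref{thm:schub}, so Theorem \ref{thm:groth} contains both main theorems of \cite{Den25}.
The only result quoted in its proof is the transition recurrence, Theorem \ref{thm:transition}.

\section{Background \& Definitions}

\subsection{Pattern Containment}

Let $w\in S_n$ and $S\subseteq[n]:=\{1,\dots,n\}$.
We write $w|_S$ for the permutation of size $|S|$ that is order-isomorphic to the word $(w(i))_{i\in S}$.
The set $S$ is an \emph{occurrence} of $u$ if $w|_S=u$, and $w$ \emph{avoids} $u$ if there is no such set.

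By definition, $\nb_{w|_S}=\sum_{U\subseteq S}\cb_{w|_U}$ for every $S$.
As noted in \cite{MT22} for $\beta=0$, inclusion-exclusion then gives
\begin{equation}
\label{eq:ie}
    \cb_w=\sum_{S\subseteq[n]}(-1)^{n-|S|}\,\nb_{w|_S}.
\end{equation}

\subsection{Diagrams and Pivots}

A \emph{cell} is a pair $(i,j)$ of positive integers, drawn in row $i$ and column $j$ of a matrix.
We order cells by $(i,j)\preceq(i',j')$ if $i\leq i'$ and $j\leq j'$.
The words \emph{minimal} and \emph{maximal} refer to this order, and a \emph{Young diagram} is a finite lower set for it.
The \emph{last cell} of a nonempty finite set of cells is the rightmost cell in its lowest row.

A \emph{rook placement} is a finite set of cells, called \emph{rooks}, no two of which share a row or a column.
The \emph{dots} $(i,w(i))$ of $w\in S_n$ form a rook placement $\Gamma(w)$.
The \emph{Rothe diagram}
\[
    D(w):=\{(i,j)\in[n]^2 : j<w(i),\ i<w^{-1}(j)\}
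\]
consists of the cells with no dot weakly to the left in their row and no dot weakly above in their column.
It is empty only for the identity.

\begin{definition}
Let $\pi$ be a rook placement and $z=(r,c)$ a cell.
The \emph{pivots of $z$ in $\pi$} are the maximal elements of $\{(i,j)\in\pi : i<r,\ j<c\}$.
They are pairwise incomparable, so a set of pivots can be listed as $I=\{(i_1,j_1),\dots,(i_k,j_k)\}$ with $i_1<\dots<i_k$ and $j_1>\dots>j_k$.
Put
\[
    I^*:=\{(i_1,c),\ (i_2,j_1),\ \dots,\ (i_k,j_{k-1}),\ (r,j_k)\},
    \qquad \emptyset^*:=\{z\}.
\]
\end{definition}

Thus $I^*$ occupies the same rows and columns as $I\cup\{z\}$.
If $I\neq\emptyset$, then $z\notin I^*$, and every cell of $I^*$ is $\succeq$ some cell of $I$.
Figure \ref{fig:2143} shows examples.

\subsection{Grothendieck and Schubert Polynomials}

The polynomials $\Gb_w$ for $w\in S_n$ are defined by $\Gb_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
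$\Gb_{ws_i}=\partial_i\big((1+\beta x_{i+1})\Gb_w\big)$ whenever $w(i)>w(i+1)$.
Here $s_i=(i\ \,i{+}1)$ and $\partial_if=(f-s_if)/(x_i-x_{i+1})$.
One has $\fk S_w=\fk G^{(0)}_w$ and $\Gb_{\mathrm{id}}=1$.

Suppose that $w$ is not the identity.
Let $z=(r,c)$ be the last cell of $D(w)$, and put $s:=w^{-1}(c)>r$ and $d:=w(r)>c$.
For a set $I$ of pivots of $z$ in $\Gamma(w)$, lying in rows $i_1<\dots<i_k$, let
\[
    w_I:=w\cdot(r\ s)(i_1\ r)\cdots(i_k\ r).
\]
In terms of dots, $w_I$ is obtained from $w$ by replacing $I$ with $I^*$ and replacing the two dots $(r,d)$ and $(s,c)$ with $(s,d)$.

\begin{theorem}[Transition]
\label{thm:transition}
With this notation,
\[
    \Gb_w=x_r\,\Gb_{w_\emptyset}+(1+\beta x_r)\sum_{I}\beta^{|I|-1}\,\Gb_{w_I},
\]
where $I$ runs over the nonempty sets of pivots of $z$ in $\Gamma(w)$.
\end{theorem}

For $\beta=0$ this is a consequence of Monk's rule due to Lascoux and Sch\"utzenberger \cite{LS85}.
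The Grothendieck version is due to Lascoux \cite{Las01}; see also \cite{Len03}, and \cite[Appendix A]{Wei21} for a proof with the parameter $\beta$.
The language of pivots follows Knutson and Yong \cite{KY04}.
We include a proof of the standard fact that transition shrinks the diagram.

\begin{lemma}
\label{lem:shrink}
If a Young diagram $\lambda$ contains $D(w)$, then $D(w_I)\subseteq\lambda\setminus z$ for every set $I$ of pivots, empty or not.
\end{lemma}

\begin{proof}
A cell of $D(w_\emptyset)\setminus D(w)$ would have to be $(s,j)$ with $c<j<d$, or $(i,d)$ with $r<i<s$.
Then $(r,j)$ or $(i,c)$, respectively, would lie in $D(w)$, which is impossible since $z$ is last.
So $D(w_\emptyset)\subseteq\lambda$.
Passing from $w_\emptyset$ to $w_I$ rearranges dots inside the rectangle $[r]\times[c]\subseteq\lambda$, and this does not change the diagram outside that rectangle.
Finally, $z\notin D(w_I)$ because $w_I(r)\leq c$.
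\end{proof}

\section{Results}

\subsection{Removing Rows and Columns}

We run the transition recurrence one cell at a time, with variables $a_i$ and $b_j$ recording the rows and columns that get used.

\begin{definition}
For a finite set of cells $\lambda$ and a rook placement $\pi$, define a polynomial $F(\lambda,\pi)\in\Z_{\geq0}[\beta][a_1,a_2,\dots,b_1,b_2,\dots]$ as follows.
Set $F(\emptyset,\pi):=1$.
If $\lambda$ has last cell $z=(r,c)$, set
\begin{equation}
\label{eq:F}
    F(\lambda,\pi):=F(\lambda\setminus z,\pi\setminus z)
    +(1+\beta)\sum_I\beta^{|I|-1}\,m_I\,F(\lambda\setminus z,\pi_I),
\end{equation}
where
\[
    \pi_I:=(\pi\setminus I)\cup I^*
    \qquad\text{and}\qquad
    m_I:=a_rb_c\prod_{(i,j)\in I}a_i.
\]
The sum is empty if $\pi$ has a rook in row $r$ or column $c$.
Otherwise it runs over the nonempty sets $I$ of pivots of $z$ in $\pi$.
Let $N(\lambda,\pi)$ be the value of $F(\lambda,\pi)$ when every $a_i$ and $b_j$ is $1$.
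\end{definition}

Note that $N(\lambda,\pi)$ is unchanged by an order-preserving renumbering of the rows or columns.

\begin{lemma}
\label{lem:value}
If $w\in S_n$ and $\lambda\subseteq[n]^2$ is a Young diagram containing $D(w)$, then $N(\lambda,\Gamma(w)\cap\lambda)=\nb_w$.
\end{lemma}

\begin{proof}
We induct on $|\lambda|$.
If $\lambda$ is empty, both sides are $1$.
Otherwise let $z$ be its last cell and put $\pi:=\Gamma(w)\cap\lambda$.
The row or column of $z$ contains a rook of $\pi$ exactly when $z\notin D(w)$.
In that case the sum in \eqref{eq:F} is empty, and we apply the inductive hypothesis to $w$ and $\lambda\setminus z$.

If $z\in D(w)$, then $z$ is the last cell of $D(w)$, and it has the same pivots in $\pi$ as in $\Gamma(w)$.
The dots of $w_\emptyset$ in $\lambda\setminus z$ form $\pi=\pi\setminus z$, and for $I\neq\emptyset$ those of $w_I$ form $\pi_I$.
By Lemma \ref{lem:shrink} and induction,
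\[
    N(\lambda,\pi)=\nb_{w_\emptyset}+(1+\beta)\sum_{I\neq\emptyset}\beta^{|I|-1}\nb_{w_I},
\]
which is $\nb_w$ by Theorem \ref{thm:transition}.
\end{proof}

The next statement is the heart of the proof.
Write $\one_R$ for the indicator vector of a set $R$.

\begin{proposition}
\label{prop:remove}
Let $G=R\times C$ for a set of rows $R$ and a set of columns $C$.
Suppose that
\begin{equation}
\label{eq:hyp}
    \text{every rook $(i,j)\in\pi\setminus G$ is minimal in $\pi$ and has $i\notin R$, $j\notin C$.}
    \tag{$\dagger$}
\end{equation}
Then the value of $F(\lambda,\pi)$ at $a=\one_R$, $b=\one_C$ is $N(\lambda\cap G,\pi\cap G)$.
\end{proposition}

\begin{proof}
We induct on $|\lambda|$, the empty case being trivial.
Let $z$ be the last cell of $\lambda$.
Since $\pi\setminus z$ satisfies \eqref{eq:hyp}, the first term of \eqref{eq:F} evaluates to
\[
    N\big((\lambda\cap G)\setminus z,\ (\pi\cap G)\setminus z\big).
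\]
If $z\notin G$, then every $m_I$ vanishes and we are done.

Suppose that $z\in G$, so that $z$ is also the last cell of $\lambda\cap G$.
We compare the sums in \eqref{eq:F} for $(\lambda,\pi)$ and for $(\lambda\cap G,\pi\cap G)$.
If $\pi$ has a rook in the row or column of $z$, then this rook lies in $G$ by \eqref{eq:hyp}, and both sums are empty.
Assume it has none.
Deleting minimal elements from a poset creates no new maximal elements, so the pivots of $z$ in $\pi\cap G$ are just its pivots in $\pi$ that lie in $G$.
Moreover, $m_I$ evaluates to $1$ if $I\subseteq G$ and to $0$ otherwise.
Hence the same sets $I$ contribute to the two sums.

For such an $I$ we have $I^*\subseteq G$, so $\pi_I\cap G=(\pi\cap G)_I$ and $\pi_I\setminus G=\pi\setminus G$.
The rooks outside $G$ remain minimal in $\pi_I$, because every new rook is $\succeq$ a rook of $I$.
So $\pi_I$ satisfies \eqref{eq:hyp}, and by induction the two sums agree term by term.
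\end{proof}

\subsection{1243-avoiding Permutations}

Fix $w\in S_n$.
Let $\lambda$ be the smallest Young diagram containing $D(w)$, and let $\pi:=\Gamma(w)\cap\lambda$.
Define
\[
    f_w\in\Z_{\geq0}[\beta][t_1,\dots,t_n]
\]
by substituting $a_i=b_{w(i)}=t_i$ in $F(\lambda,\pi)$.

\begin{proposition}
\label{prop:patterns}
Suppose that $S\subseteq[n]$ contains the second position of every occurrence of $1243$ in $w$.
Then $f_w(\one_S)=\nb_{w|_S}$.
\end{proposition}

\begin{proof}
Let $(k,w(k))$ be a rook of $\pi$ that is not minimal.
Then $(h,w(h))\prec(k,w(k))\preceq(i,j)$ for some $h$ and some $(i,j)\in D(w)$.
By the definition of $D(w)$,
\[
    h<k<i<w^{-1}(j)
    \qquad\text{and}\qquad
    w(h)<w(k)<j<w(i).
\]
This is an occurrence of $1243$, so $k\in S$.
Thus \eqref{eq:hyp} holds for $G:=S\times w(S)$, and Proposition \ref{prop:remove} gives $f_w(\one_S)=N(\lambda\cap G,\pi\cap G)$.

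Number the rows and the columns of $G$ by $1,\dots,|S|$ in order.
Then $\Gamma(w)\cap G$ becomes $\Gamma(w|_S)$, the set $D(w)\cap G$ becomes $D(w|_S)$, and $\lambda\cap G$ becomes a Young diagram containing $D(w|_S)$.
Lemma \ref{lem:value} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:schub} and \ref{thm:groth}]
If $w$ avoids $1243$, then Proposition \ref{prop:patterns} applies to every $S$, and \eqref{eq:ie} reads
\[
    \cb_w=\sum_{S\subseteq[n]}(-1)^{n-|S|}f_w(\one_S).
\]
A monomial whose variables are the $t_i$ with $i\in U$ contributes its coefficient times $\sum_{S\supseteq U}(-1)^{n-|S|}$.
This factor is $1$ if $U=[n]$ and $0$ otherwise.
So $\cb_w$ is the sum of the coefficients in $f_w$ of the monomials divisible by $t_1\cdots t_n$, and therefore lies in $\Z_{\geq0}[\beta]$.
Its constant term is $c_w$.
\end{proof}

As an example, take the non-vexillary permutation $w=2143$.
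Here $\lambda=[3]^2$ and $\pi=\{(1,2),(2,1)\}$, and both rooks are pivots of $z=(3,3)$.
Figure \ref{fig:2143} shows the first step of \eqref{eq:F}, after which there is no further branching.
We get
\[
    f_{2143}=1+(1+\beta)\,t_3t_4\,(t_1+t_2+\beta t_1t_2),
    \qquad
    \cb_{2143}=\beta+\beta^2.
\]

\begin{figure}[h]
\centering
\begin{tabular}{c@{\hspace{3.5em}}cccc}
\board{1/2,2/1}{\draw[gray] (3,-3) rectangle ++(1,1); \node at (3.5,-2.5) {$z$};}
& \board{1/2,2/1}{}
& \board{1/3,2/1,3/2}{}
& \board{1/2,2/3,3/1}{}
& \board{1/3,2/2,3/1}{}\\
$(\lambda,\pi)$ & $\pi\setminus z$ & $I=\{(1,2)\}$ & $I=\{(2,1)\}$ & $I=\pi$
\end{tabular}
\caption{The pair $(\lambda,\pi)$ for $w=2143$, followed by the four rook placements on the right-hand side of \eqref{eq:F}.}
\label{fig:2143}
\end{figure}

\section{Closing Remarks}

\subsection{Relation to Earlier Work}

The closest work is \cite{Den25}, and the idea of deleting the row and column of an unused dot is taken from there.
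Bumpless pipe dreams can be generated by iterating transition, which is how Lascoux and Weigandt obtained their formula for $\Gb_w$ (see \cite{Wei21}), so the two proofs count closely related objects.
The saving comes from comparing $w$ with its patterns after one step of the recurrence, rather than after all of them.
One then needs no removal and insertion maps, no check that these preserve reducedness, and no analysis of the patterns forced by a double crossing.
That analysis is also where the vexillary hypothesis enters \cite{Den25}.

The other ingredients have precedents as well.
Billey and Pawlowski \cite{BP14} combined transition with restriction of Rothe diagrams to study pattern containment for Stanley symmetric functions.
Turning pattern avoidance into a condition on rooks in a Young diagram is a standard device for Wilf equivalence \cite{BWX07}.
Our last inclusion-exclusion step is a polynomial counterpart of the positivity criterion of Cavey, Dennin, and Tenner \cite{CDT26}.

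\subsection{Future Directions}

Proposition \ref{prop:patterns} says something about every permutation.

\begin{corollary}
Let $w\in S_n$, and let $T\subseteq[n]$ contain the second position of every occurrence of $1243$ in $w$.
Then
\[
    \sum_{T\subseteq S\subseteq[n]}(-1)^{n-|S|}\,\nb_{w|_S}\in\Z_{\geq0}[\beta].
\]
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{thm:groth}, this is the sum of the coefficients in $f_w$ of the monomials divisible by $\prod_{i\notin T}t_i$.
\end{proof}

This positivity is conjectured for all $w$ and $T$, in \cite{MT22} for $\beta=0$ and in \cite{BGGL26} in general.
The corollary confirms both conjectures for $1243$-avoiding $w$.

Our argument does not reach Conjecture \ref{conj:gao} in full, because deleting a rook that is not minimal can expose a new pivot.
For instance,
\[
    f_{1243}=1+(1+\beta)\,t_2t_3t_4\big(1+(1+\beta)\,t_1t_2^2\big)
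\]
takes the value $1$ at $t=(1,0,1,1)$, whereas $\nb_{132}=2+\beta$.
To go further along these lines, one would have to account for the branches at newly exposed pivots using branches already present for $w$.

\end{document}
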